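\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{pgr}[thm]{}
\newcommand{\hd}[1]{\textbf{#1.}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{f}}_{\square}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}

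\begin{document}

\title{Auslander Categories and Tor-Independence over Monomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the quotient of a polynomial ring over a field by a monomial ideal. We determine which pairs of multigraded $S$--complexes have a bounded derived tensor product or a bounded derived Hom.

This identifies the multigraded objects of the Auslander categories of $S$ and yields the depth formula. It also shows that $S$ is Gorenstein as soon as $\Ext^i_S(D,S)$ vanishes for large $i$, where $D$ is a dualizing complex.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The Auslander categories $\A(S)$ and $\B(S)$ of a ring $S$ with a dualizing complex $D$ were introduced by Avramov and Foxby \cite{AF}. They consist of the complexes of finite Gorenstein projective and finite Gorenstein injective dimension \cite{CFH}. Christensen and Holm \cite{CH} tabulate how these categories behave under $\Lt$ and $\RHom$. Many gaps in their tables come from one ring, \cite[(2.2)]{CH}, over which $D\Lt_S D$ and $\RHom_S(D,S)$ are unbounded. This suggests two problems.
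\begin{center}
(I) \textit{For which $X$ and $Y$ is $X\Lt_S Y$ or $\RHom_S(X,Y)$ bounded?}

(II) \textit{Is $\RHom_S(D,S)$ unbounded whenever $S$ is not Gorenstein?}
\end{center}
Problem (I) is understood over complete intersections \cite{AB,HW,Mi}, Golod rings \cite{Jo}, and fiber products \cite{NS}; see \cite{AINS} for further classes. Over general rings the vanishing of Tor and Ext is erratic \cite{JS1,JS2,TP}.

Problem (II) is the asymptotic form of the commutative Tachikawa conjecture of Avramov, Buchweitz, and \c{S}ega \cite{ABS}. That conjecture assumes $\Ext^i_S(D,S)=0$ for \emph{all} $i>0$. It is known for generically Gorenstein rings \cite{ABS,HH} and for graded Cohen--Macaulay algebras in characteristic different from two \cite{LMS}. Those results use vanishing in low degrees. The vanishing of $\Ext^1_S(D,S)$ alone does not suffice \cite{BM}.

We do not settle (II), or the conjecture of \cite{ABS}, in general. What we do is solve (II) for all monomial rings, and (I) for multigraded complexes over them. There is no restriction on the characteristic, and the rings need not be reduced or Cohen--Macaulay.

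\medskip
Let $S=k[x_1,\dots,x_n]/I$ with $I$ generated by monomials. Grouping the variables that occur in a common minimal generator of $I$, one writes $S$ as a tensor product of monomial rings $S_W$, one for each \emph{block} $W$ of variables. Below, $X$ and $Y$ are $\ZZ^n$--graded complexes with finitely generated total homology. The main result is (\ref{thm:main}):
\begin{quote}
\textbf{Theorem I.} \sl The complex $X\Lt_S Y$ is bounded if and only if, for each block $W$, one of $\fd_{S_W}X$ and $\fd_{S_W}Y$ is finite. The complex $\RHom_S(X,Y)$ is bounded if and only if, for each block $W$, one of $\fd_{S_W}X$ and $\id_{S_W}Y$ is finite.
\end{quote}
In particular, $X\Lt_S X$ is bounded only if $X$ has finite projective dimension. For $X=D$ this answers (II). The answer persists over a coefficient ring, and in that form it is an ascent result, (\ref{thm:tachikawa}):
\begin{quote}
\textbf{Theorem II.} \sl Let $R$ be a local ring with a dualizing complex $D_R$, and let $S=R[x_1,\dots,x_n]/I$ with $I$ generated by monomials. Then $\RHom_S(D,S)$ is bounded if and only if $\RHom_R(D_R,R)$ is bounded and the closed fiber of $R\to S$ is Gorenstein.
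\end{quote}
Over a field, Theorem I reduces membership in the Auslander categories to classical homological dimensions, (\ref{thm:auslander}):
\begin{quote}
\textbf{Theorem III.} \sl Let $W$ be the union of the non-Gorenstein blocks. Then $X$ is in $\A(S)$ if and only if $\fd_{S_W}X$ is finite, and $Y$ is in $\B(S)$ if and only if $\id_{S_W}Y$ is finite.
\end{quote}
The formulas of Auslander--Buchsbaum type in \cite[sec.~4]{CH} require that one of the two complexes have a finite homological dimension. Here boundedness is enough, (\ref{thm:depth}):
\begin{quote}
\textbf{Theorem IV.} \sl If $X$ and $Y$ are non-zero and $X\Lt_S Y$ is bounded, then $\depth(X\Lt_S Y)=\depth X+\depth Y-\depth S$.
\end{quote}

The method has two sources. Treating a monomial ring one variable at a time goes back to the rationality theorems of Backelin \cite{Ba} and Lescot \cite{Le}, and Lemma (\ref{lem:recursion}) is in that spirit. Deducing non-vanishing of Tor from the poles of Poincar\'e series goes back to \cite{HW,Mi} and is developed in \cite{AINS}. We need neither rationality nor a factorization of a denominator. Instead we bound every Poincar\'e series that is unbounded in a given variable from both sides by multiples of one geometric series.

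Section \ref{sec:notation} fixes notation, and section \ref{sec:growth} proves these bounds. Theorem I is proved in section \ref{sec:tor}, Theorems II and III in section \ref{sec:aus}, and Theorem IV in section \ref{sec:depth}. Section \ref{sec:cat} lists the consequences and shows that the multigrading cannot be dropped.

\setcounter{section}{-1}
\section{Notation and prerequisites}
\label{sec:notation}

\noindent
Throughout, $R$ is a commutative noetherian local ring with residue field $k$, and
\[
S=R[x_1,\dots,x_n]/I,
\]
where $I$ is generated by monomials of degree at least two. We speak of the \emph{absolute case} when $R=k$. The word \emph{graded} always means $\ZZ^n$--graded, with $x_v$ in degree $e_v$, the $v$th standard basis vector. The \emph{$v$--degree} of an element of degree $\alpha$ is $\alpha_v$.

\begin{pgr}\hd{Blocks}
Call $u,v\in\{1,\dots,n\}$ \emph{linked} if $x_u$ and $x_v$ divide the same minimal monomial generator of $I$. The classes of the equivalence relation this generates are the \emph{blocks}.

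In the absolute case, let $W$ be a union of blocks with complement $W^c$. We write $S_W$ for the subalgebra generated by the $x_v$ with $v\in W$. Then $S=S_W\otimes_k S_{W^c}$. We set $|\alpha|_W=\sum_{v\in W}\alpha_v$ and call it the \emph{$W$--degree}.
\end{pgr}

\begin{pgr}\hd{Complexes}
We work in the derived category of graded $S$--modules. A complex is \emph{bounded} if its homology is, and $\sup$ and $\inf$ refer to homology. The subcategory $\Db(S)$ consists of the bounded complexes with finitely generated homology. Flat, injective, and projective dimension are denoted $\fd$, $\id$, and $\pd$.
\end{pgr}

\begin{pgr}\label{poincare}\hd{Poincar\'e series}
The ring $S$ has a unique maximal graded ideal, and its residue field is $k$. Hence each $X\in\Db(S)$ has a minimal graded free resolution by finitely generated modules. Set
\[
P^S_X=\sum_{i,\alpha}\operatorname{rank}_k\Tor^S_i(X,k)_\alpha\; x^\alpha t^i\ \in\ \ZZ[x_1^{\pm1},\dots,x_n^{\pm1}](\!(t)\!).
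\]
We drop the superscript when the ring is $S$, and we write $\preceq$ for coefficientwise inequality. The following facts are standard.
\begin{itemize}
\item[(a)] $P_{X\Lt_S Y}=P_XP_Y$.
\item[(b)] The exponents of each $x_v$ in $P_X$ are bounded below.
\item[(c)] $P_X$ converges at $x_1=\dots=x_n=1$ for all small $t>0$.
\item[(d)] In the absolute case, let $W$ be a union of blocks. There is an integer $c$ such that $\Tor^{S_W}_i(X,k)_\alpha=0$ whenever $|\alpha|_W<i-c$.
\end{itemize}
Part (a) holds because a tensor product of minimal resolutions is minimal. Truncation triangles reduce (b)--(d) to modules. For a module, (b) is clear and (d) is read off the reduced bar resolution. Part (c) says that Betti numbers over a local ring grow at most exponentially; see \cite[ch.~4]{Av}.

By (d), in the absolute case a complex has finite projective dimension if only finitely many monomials $x^\alpha$ occur in its Poincar\'e series.
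\end{pgr}

\begin{pgr}\label{duality}\hd{Duality}
Let $D$ be a graded dualizing complex for $S$ and set $X^\dagger=\RHom_S(X,D)$. A complex with degreewise finitely generated homology is isomorphic to its bidual, and it is bounded if and only if its dual is \cite[V.\S2]{Ha}. For $X,Y\in\Db(S)$, adjunction gives
\[
\RHom_S(X,Y)\simeq(X\Lt_S Y^\dagger)^\dagger .
\]
In the absolute case we normalize $D$ so that $\RHom_S(k,D)\simeq k$. Then
\[
\depth X=-\sup\RHom_S(k,X)=\inf X^\dagger .
\]
For a union of blocks $W$ one has $D\simeq D_W\otimes_k D_{W^c}$, where $D_W$ is the normalized dualizing complex of $S_W$.
\end{pgr}

\begin{pgr}\label{auslander}\hd{Auslander categories}
A bounded complex $X$ is in $\A(S)$ if $D\Lt_S X$ is bounded and the unit $X\to\RHom_S(D,D\Lt_S X)$ is invertible. A bounded complex $Y$ is in $\B(S)$ if $\RHom_S(D,Y)$ is bounded and the counit $D\Lt_S\RHom_S(D,Y)\to Y$ is invertible. Both categories are triangulated, and $D\Lt_S-$ maps $\A(S)$ to $\B(S)$; see \cite[sec.~3]{AF}. For objects of $\Db(S)$ it makes no difference whether these conditions are read with or without the grading.
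\end{pgr}

\section{Growth in one variable}
\label{sec:growth}

\noindent
In this section $R$ is arbitrary. For $X\in\Db(S)$ set
\[
\V(X)=\{\,v \mid \text{the exponents of $x_v$ in $P_X$ are not bounded above}\,\}.
\]
The rest of the paper rests on the following theorem, whose proof closes the section.

\begin{thm}\label{thm:growth}
Let $X$ and $Y$ be in $\Db(S)$.
\begin{itemize}
\item[(a)] The set $\V(X)$ is a union of blocks.
\item[(b)] If $X\Lt_S Y$ is bounded, then $\V(X)\cap\V(Y)=\emptyset$.
\end{itemize}
\end{thm}

\begin{pgr}\label{setup}\hd{Setup}
Fix $v$, and let $B\subseteq S$ be the $R$--subalgebra generated by the variables other than $x_v$. It is the part of $S$ in $v$--degree zero, and the composite $B\to S\to S/x_vS$ is an isomorphism. The ideal $N=(0:_S x_v)$ is killed by $x_v$, so it is finitely generated over $B$.

Let $K$ be the Koszul complex $S(-e_v)\xrightarrow{x_v}S$. For $X\in\Db(S)$ the homology of $K\otimes_S X$ is killed by $x_v$, so this complex belongs to $\Db(B)$. Set
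\[
G=t^2x_v\,P^B_N\qquad\text{and}\qquad E_X=P^B_{K\otimes_S X}.
\]
A finitely generated graded $B$--module occupies finitely many $v$--degrees, and its minimal resolution over $B$ occupies the same ones. Thus $G$ and $E_X$ involve only finitely many powers of $x_v$. Every term of $G$ is divisible by $t^2$ and has positive $v$--degree.
\end{pgr}

\begin{lem}\label{lem:recursion}
For $X\in\Db(S)$ one has $P_X\preceq E_X+GP_X$. Moreover, $P_X$ and $GP_X$ agree in all sufficiently large $v$--degrees.
\end{lem}

\begin{proof}[\bf Proof]
Let $F$ be a minimal free resolution of $X$. The complex $\bar F=F/x_vF$ is a minimal complex of free $B$--modules, and $\bar F\otimes_B k=\Tor^S(X,k)$. The homology of $K$ yields an exact triangle
\[
\Sigma N(-e_v)\longrightarrow K\longrightarrow S/x_vS\longrightarrow\Sigma^2N(-e_v).
\]
Tensor it with $F$ and restrict scalars to $B$. Since $F\otimes_S N\cong\bar F\otimes_B N$, the result is an exact triangle
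\[
K\otimes_S X\longrightarrow\bar F\longrightarrow\Sigma^2(\bar F\otimes_B N)(-e_v)\longrightarrow\Sigma(K\otimes_S X).
\]
Now apply $-\Lt_B k$. The third term has homology
\[
U=\Sigma^2\bigl(\Tor^S(X,k)\otimes_k\Tor^B(N,k)\bigr)(-e_v),
\]
whose generating series is $GP_X$. We obtain exact sequences of graded vector spaces
\[
\Tor^B_i(K\otimes_S X,k)\to\Tor^S_i(X,k)\to U_i\to\Tor^B_{i-1}(K\otimes_S X,k).
\]
They give the inequality. By (\ref{setup}) the outer terms vanish in all large $v$--degrees, uniformly in $i$, and that gives the second claim.
\end{proof}

\begin{prp}\label{prp:bounds}
Let $X$ be in $\Db(S)$.
\begin{itemize}
\item[(a)] One has $P_X\preceq E_X/(1-G)$.
\item[(b)] If $v\in\V(X)$, then $G\ne0$, and there is a Laurent monomial $\mu$ with $\mu/(1-G)\preceq P_X$.
\end{itemize}
\end{prp}

\begin{proof}[\bf Proof]
(a): Iterating (\ref{lem:recursion}) gives $P_X\preceq E_X(1+G+\dots+G^{m-1})+G^mP_X$. The last summand tends to zero $t$--adically as $m$ grows.

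(b): Choose $j$ such that $P_X$ and $GP_X$ agree in all $v$--degrees above $j$. As $v\in\V(X)$, some monomial $\mu$ of $v$--degree $a>j$ occurs in $P_X$. In particular $G\ne0$. Let $P'$ be the part of $P_X$ in $v$--degrees at least $a$. We claim that
\[
\mu+GP'\preceq P'.
\]
In $v$--degree $a$ the left side is $\mu$, because all terms of $G$ have positive $v$--degree. In higher $v$--degrees $P'$ agrees with $GP_X$, which dominates $GP'$. This proves the claim. Iterating it gives $\mu(1+G+\dots+G^m)\preceq P'\preceq P_X$ for all $m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem (\ref{thm:growth})]
(a): Let $v\in\V(X)$, and let $x^\gamma$ be a minimal generator of $I$ divisible by $x_u$ and $x_v$. The ideal $N$ is free over $R$ on the monomials $m\notin I$ with $x_vm\in I$. The monomial $x^\gamma/x_v$ is one of these, and none of its proper divisors is. It is therefore a minimal generator of $N$, so $x^\gamma t^2\preceq G$. By (\ref{prp:bounds})(b),
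\[
\mu\sum_{m\ge0}x^{m\gamma}t^{2m}\preceq P_X .
\]
Since $\gamma_u>0$, we get $u\in\V(X)$.

(b): Suppose that $Z=X\Lt_S Y$ is bounded and that $v\in\V(X)\cap\V(Y)$. Apply (\ref{prp:bounds})(b) to $X$ and $Y$, and (\ref{prp:bounds})(a) to $Z$. This produces monomials $\mu$ and $\nu$ with
\[
\tag{$*$}
\frac{\mu\nu}{(1-G)^2}\preceq P_XP_Y=P_Z\preceq\frac{E_Z}{1-G}.
\]
By (\ref{poincare})(c) for the ring $B$, there is an $\varepsilon>0$ such that $G$ and $E_Z$ converge at $x_1=\dots=x_n=1$ and $t=\varepsilon$. Substitute $t=\varepsilon$, $x_v=z$, and $x_u=1$ for $u\ne v$. By (\ref{setup}), $E_Z$ becomes a real Laurent polynomial $e(z)$, and $G$ becomes a non-zero polynomial $g(z)$ with non-negative coefficients and $g(0)=0$. Also $\mu\nu$ becomes $bz^a$ for some $b>0$ and $a\in\ZZ$.

Let $\rho$ be the positive solution of $g(\rho)=1$. All series in $(*)$ have non-negative coefficients, and the outer two converge for $0<z<\rho$. Hence
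\[
bz^a\le e(z)\,(1-g(z))\qquad\text{for }0<z<\rho .
\]
Letting $z$ tend to $\rho$ gives $b\rho^a\le0$, a contradiction.
\end{proof}

\section{Tor-independence}
\label{sec:tor}

\noindent
In this section $R=k$. For a union of blocks $W$, let $\T(W)$ be the triangulated subcategory of $\Db(S)$ generated by the modules $S_W\otimes_k M$, where $M$ is a finitely generated graded $S_{W^c}$--module. We first interpret the set $\V(X)$.

\begin{prp}\label{prp:flat}
For $X\in\Db(S)$ and a union of blocks $W$, the following are equivalent.
\begin{itemize}
\item[(i)] $\V(X)\cap W=\emptyset$.
\item[(ii)] $X$ belongs to $\T(W)$.
\item[(iii)] $\fd_{S_W}X$ is finite.
\end{itemize}
\end{prp}

\begin{proof}[\bf Proof]
Let $F$ be a minimal free resolution of $X$ and set $\bar F=k\otimes_{S_W}F$. This is a minimal complex of free $S_{W^c}$--modules, and its homology is $\Tor^{S_W}(k,X)$. As $S_{W^c}$ lives in $W$--degree zero, $\bar F$ is the direct sum of its components $\bar F^p$ of $W$--degree $p$. By (\ref{poincare})(b), condition (i) holds if and only if $\bar F^p=0$ for all but finitely many $p$.

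(i)$\Rightarrow$(ii): The homogeneous basis elements of $F$ of $W$--degree at most $p$ span a subcomplex $F^{\le p}$, and
\[
F^{\le p}/F^{\le p-1}\cong S_W\otimes_k\bar F^p .
\]
By (\ref{poincare})(d) one has $\HH_i(\bar F^p)=0$ for $i>p+c$. Thus $\bar F^p$ is in $\Db(S_{W^c})$, and the displayed quotient is in $\T(W)$. The filtration is finite by (i).

(ii)$\Rightarrow$(iii): The generators of $\T(W)$ are free over $S_W$.

(iii)$\Rightarrow$(i): The total homology of $\bar F$ is finitely generated over $S_{W^c}$, so it occupies finitely many $W$--degrees. For every other $p$ the complex $\bar F^p$ is exact, minimal, and zero in low homological degrees. By Nakayama's lemma it is zero.
\end{proof}

Applying this to single blocks and using (\ref{thm:growth})(a), we see that $\V(X)$ is the union of the blocks $W$ with $\fd_{S_W}X=\infty$. Theorem I is now a restatement of the next result.

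\begin{thm}\label{thm:main}
Let $X$ and $Y$ be in $\Db(S)$.
\begin{itemize}
\item[(a)] $X\Lt_S Y$ is bounded if and only if $\V(X)\cap\V(Y)=\emptyset$.
\item[(b)] $\RHom_S(X,Y)$ is bounded if and only if $\V(X)\cap\V(Y^\dagger)=\emptyset$.
\item[(c)] For a union of blocks $W$, one has $\V(Y^\dagger)\cap W=\emptyset$ if and only if $\id_{S_W}Y$ is finite.
\end{itemize}
\end{thm}

\begin{proof}[\bf Proof]
(a): Necessity is (\ref{thm:growth})(b). For sufficiency set $W=\V(Y)$, which is a union of blocks by (\ref{thm:growth})(a). By (\ref{prp:flat}), $X$ is in $\T(W)$ and $Y$ is in $\T(W^c)$. It suffices to treat generators of these categories, and for those one has
\[
(S_W\otimes_k M)\Lt_S(L\otimes_k S_{W^c})\simeq L\otimes_k M .
\]

(b): This follows from (a) and (\ref{duality}).

(c): If $Y^\dagger$ is in $\T(W)$, then $Y$ is in the triangulated subcategory generated by the complexes
\[
(S_W\otimes_k M)^\dagger\simeq D_W\otimes_k\RHom_{S_{W^c}}(M,D_{W^c}).
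\]
Over $S_W$ each of these is a direct sum of copies of finitely many shifts of $D_W$. Hence $\id_{S_W}Y$ is finite.

Conversely, let $\id_{S_W}Y$ be finite and set $X=k\otimes_k S_{W^c}$. Then $\RHom_S(X,Y)\simeq\RHom_{S_W}(k,Y)$ is bounded, so $\V(Y^\dagger)$ misses $\V(X)$ by (b). Now $\V(X)$ contains every block in $W$ whose ring is not regular, since $k$ has infinite flat dimension over such a ring. A block whose ring is regular meets no set $\V(-)$, by (\ref{prp:flat}). Thus $\V(Y^\dagger)$ misses $W$.
\end{proof}

\begin{cor}\label{cor:persistence}
Let $X$ and $Y$ be in $\Db(S)$.
\begin{itemize}
\item[(a)] If $X\Lt_S X$ is bounded, then $\pd_S X$ is finite.
\item[(b)] Assume that there is only one block. If $X\Lt_S Y$ is bounded, then $\pd_S X$ or $\pd_S Y$ is finite. If $\RHom_S(X,Y)$ is bounded, then $\pd_S X$ or $\id_S Y$ is finite.
\end{itemize}
\end{cor}

\begin{proof}[\bf Proof]
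Apply (\ref{thm:main}), and then (\ref{prp:flat}) or (\ref{thm:main})(c) with $W=\{1,\dots,n\}$.
\end{proof}

\section{Auslander categories}
\label{sec:aus}

\noindent
The first theorem uses only section \ref{sec:growth}, and it holds over any base.

\begin{thm}\label{thm:tachikawa}
Assume that $R$ has a dualizing complex $D_R$, and let $D$ be a dualizing complex for $S$. The following are equivalent.
\begin{itemize}
\item[(i)] $\RHom_S(D,S)$ is bounded.
\item[(ii)] $D\Lt_S D$ is bounded.
\item[(iii)] The fiber $\bar S=k\otimes_R S$ is Gorenstein, and $\RHom_R(D_R,R)$ is bounded.
\end{itemize}
In particular, if $R$ is Gorenstein and $\Ext^i_S(D,S)=0$ for $i\gg0$, then $S$ is Gorenstein.
\end{thm}

\begin{proof}[\bf Proof]
Conditions (i) and (ii) are equivalent by (\ref{duality}), as $S^\dagger\simeq D$. Likewise, $\RHom_R(D_R,R)$ is bounded if and only if $D_R\Lt_R D_R$ is. Dualizing complexes are unique up to a shift and an invertible module, so we may choose $D$ as we like.

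Set $Q=R[x_1,\dots,x_n]$ and $C=\RHom_Q(S,Q)$. The ring $S$ is free over $R$, and the Taylor complex is a finite free resolution of $S$ over $Q$. Hence
\[
D=\RHom_Q(S,Q\otimes_R D_R)\simeq C\Lt_S(S\otimes_R D_R)
\]
is dualizing for $S$, and $\bar D=C\Lt_S\bar S\simeq\RHom_{k[x]}(\bar S,k[x])$ is dualizing for $\bar S$. It follows that
\[
P_C=P^{\bar S}_{\bar D}\qquad\text{and}\qquad P_D=P^{\bar S}_{\bar D}\cdot P^R_{D_R},
\]
where the last factor is a non-zero series in $t$ alone.

If (ii) holds, then $\V(D)$ is empty by (\ref{thm:growth})(b). So only finitely many monomials $x^\alpha$ occur in $P^{\bar S}_{\bar D}$. By (\ref{poincare}) the complex $\bar D$ has finite projective dimension, and therefore $\bar S$ is Gorenstein.

We may thus assume that $\bar S$ is Gorenstein. Then $P_C$ is a monomial, so $C$ is a shift of $S$. Consequently $D\Lt_S D$ is a shift of $S\otimes_R(D_R\Lt_R D_R)$. By faithful flatness it is bounded if and only if $D_R\Lt_R D_R$ is. This proves that (ii) and (iii) are equivalent.

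If moreover $R$ is Gorenstein, then $D$ is a shift of $S$, which gives the last assertion.
\end{proof}

For the rest of the section $R=k$, and $W$ denotes the union of the blocks whose rings are not Gorenstein. The series $P_D$ is the product of the Poincar\'e series of the dualizing complexes of the blocks. Hence $\V(D)=W$. Since $S_{W^c}$ is Gorenstein, $D$ is a shift of $D_W\otimes_k S_{W^c}$.

\begin{thm}\label{thm:auslander}
For $X\in\Db(S)$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ belongs to $\A(S)$.
\item[(ii)] $D\Lt_S X$ is bounded.
\item[(iii)] $\RHom_S(X,S)$ is bounded.
\item[(iv)] $\fd_{S_W}X$ is finite.
\end{itemize}
For $Y\in\Db(S)$ the following are equivalent.
\begin{itemize}
\item[(i$'$)] $Y$ belongs to $\B(S)$.
\item[(ii$'$)] $\RHom_S(D,Y)$ is bounded.
\item[(iii$'$)] $\id_{S_W}Y$ is finite.
\end{itemize}
\end{thm}

\begin{proof}[\bf Proof]
By (\ref{thm:main}) and (\ref{prp:flat}), each of (ii), (iii), and (iv) says that $\V(X)$ misses $W$. Likewise (ii$'$) and (iii$'$) both say that $\V(Y^\dagger)$ misses $W$. The implications (i)$\Rightarrow$(ii) and (i$'$)$\Rightarrow$(ii$'$) hold by definition.

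(iv)$\Rightarrow$(i): By (\ref{prp:flat}) we may assume $X=S_W\otimes_k M$. Up to a shift, $D\Lt_S X$ is the bounded complex $D_W\otimes_k M$. The unit is the homothety $S_W\to\RHom_{S_W}(D_W,D_W)$ tensored with $M$, so it is invertible.

(iii$'$)$\Rightarrow$(i$'$): By the proof of (\ref{thm:main})(c), $Y$ is in the triangulated subcategory generated by the complexes $D_W\otimes_k M$. Up to a shift these are the complexes $D\Lt_S(S_W\otimes_k M)$. They lie in $\B(S)$ by the previous paragraph and (\ref{auslander}).
\end{proof}

The first corollary is the asymptotic form of the Auslander--Reiten condition for multigraded complexes. The second is the multigraded Gorenstein version of Bass' conjecture.

\begin{cor}\label{cor:AR}
Let $X\in\Db(S)$. If $\RHom_S(X,X\oplus S)$ is bounded, then $\pd_S X$ is finite.
\end{cor}

\begin{proof}[\bf Proof]
By (\ref{thm:auslander}) the set $\V(X)$ misses $W$. Suppose it contains a block $U$; then $S_U$ is Gorenstein. By (\ref{thm:main})(b) the set $\V(X^\dagger)$ misses $U$, so $X^\dagger$ is in $\T(U)$. As $D_U$ is a shift of $S_U$, the functor $(-)^\dagger$ preserves $\T(U)$. Thus $X$ is in $\T(U)$, which contradicts (\ref{prp:flat}). So $\V(X)$ is empty.
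\end{proof}

\begin{cor}\label{cor:bass}
If some finitely generated graded module $M\ne0$ belongs to $\B(S)$, then $S$ is Cohen--Macaulay.
\end{cor}

\begin{proof}[\bf Proof]
By (\ref{thm:auslander}), $\id_{S_W}M$ is finite. Fixing the $v$--degrees for $v\in W^c$ decomposes $M$ into finitely generated $S_W$--modules. So $S_W$ has a non-zero finitely generated graded module of finite injective dimension. It is then Cohen--Macaulay, by the solution of Bass' conjecture \cite[cor.~9.6.2]{BH}. As $S_{W^c}$ is Gorenstein, $S=S_W\otimes_k S_{W^c}$ is Cohen--Macaulay.
\end{proof}

\section{Depth formulas}
\label{sec:depth}

\noindent
In this section $R=k$. Over an arbitrary local ring the depth formula is known when Tate homology is defined and vanishes \cite{CJ}. In the next theorem neither complex need have finite Gorenstein dimension.

\begin{thm}\label{thm:depth}
Let $X$ and $Y$ be non-zero complexes in $\Db(S)$.
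\begin{itemize}
\item[(a)] If $X\Lt_S Y$ is bounded, then
\[
\depth(X\Lt_S Y)=\depth X+\depth Y-\depth S .
\]
\item[(b)] If $\RHom_S(X,Y)$ is bounded, then
\[
\inf\RHom_S(X,Y)=\depth X+\inf Y-\depth S .
\]
\end{itemize}
\end{thm}

For modules, (b) gives a uniform bound on the vanishing of cohomology.

\begin{cor}\label{cor:bound}
Let $M$ and $L$ be non-zero finitely generated graded modules. If $\Ext^i_S(M,L)=0$ for $i\gg0$, then
\[
\sup\{\,i\mid\Ext^i_S(M,L)\ne0\,\}=\depth S-\depth M .
\]
\end{cor}

The proof of the theorem uses an evaluation isomorphism. Fix a union of blocks $W$, and write $S'=S_W$ and $S''=S_{W^c}$. We regard these rings as the $S$--modules $S'\otimes_k k$ and $k\otimes_k S''$, so that $S'\Lt_S S''\simeq k$.

\begin{lem}\label{lem:pairing}
For $X\in\T(W)$ and $Y\in\T(W^c)$ the natural morphism
\[
\RHom_S(S',X)\Lt_S\RHom_S(S'',Y)\longrightarrow\RHom_S(k,X\Lt_S Y)
\]
is invertible.
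\end{lem}

\begin{proof}[\bf Proof]
Both sides are exact functors in $X$ and in $Y$, so we may take $X=S'\otimes_k M$ and $Y=L\otimes_k S''$. Let $F'$ and $F''$ be the minimal free resolutions of $k$ over $S'$ and $S''$. The two factors on the left are
\[
S'\otimes_k\Hom_{S''}(F'',M)\qquad\text{and}\qquad\Hom_{S'}(F',L)\otimes_k S''.
\]
The morphism is therefore the K\"unneth map
\[
\Hom_{S'}(F',L)\otimes_k\Hom_{S''}(F'',M)\longrightarrow\Hom_S(F'\otimes_k F'',L\otimes_k M).
\]
It is bijective, because $F'$ and $F''$ consist of finitely generated free modules in non-negative homological degrees.
\end{proof}

\begin{proof}[\bf Proof of Theorem (\ref{thm:depth})]
(a): Take $W=\V(Y)$. By (\ref{thm:main}) and (\ref{prp:flat}), $X$ is in $\T(W)$ and $Y$ is in $\T(W^c)$. The ring $S$ belongs to both categories.

Let $X_1\in\T(W)$ and $Y_1\in\T(W^c)$ be non-zero. We may represent $\RHom_S(S',X_1)$ by a complex of $S'$--modules, and $\RHom_S(S'',Y_1)$ by a complex of $S''$--modules. Then (\ref{lem:pairing}) reads
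\[
\RHom_S(k,X_1\Lt_S Y_1)\simeq
\bigl(\RHom_S(S',X_1)\Lt_{S'}k\bigr)\otimes_k\bigl(k\Lt_{S''}\RHom_S(S'',Y_1)\bigr).
\]
The complex $X_1\Lt_S Y_1$ is a non-zero object of $\Db(S)$, so the left side has finite supremum. Hence both factors on the right have finite suprema, say $-a(X_1)$ and $-b(Y_1)$, and
\[
\depth(X_1\Lt_S Y_1)=a(X_1)+b(Y_1).
\]
Applying this to the pairs $(X,Y)$, $(S,S)$, $(X,S)$, and $(S,Y)$ gives
\[
\depth(X\Lt_S Y)+\depth S=a(X)+b(Y)+a(S)+b(S)=\depth X+\depth Y .
\]

(b): By (\ref{duality}) the complex $X\Lt_S Y^\dagger$ is bounded, and its depth equals $\inf\RHom_S(X,Y)$. Now apply (a) and the equality $\depth Y^\dagger=\inf Y$.
\end{proof}

\section{Catalogue}
\label{sec:cat}

\noindent
The table collects the consequences of boundedness in the absolute case, for $X\in\Db(S)$. As before, $W$ is the union of the non-Gorenstein blocks.

\begin{center}
\renewcommand{\arraystretch}{1.25}
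\begin{tabular}{l|l|l}
Bounded complex & Equivalent condition & Reference\\
\hline
$X\Lt_S X$ & $\pd_S X<\infty$ & (\ref{cor:persistence})\\
$\RHom_S(X,X\oplus S)$ & $\pd_S X<\infty$ & (\ref{cor:AR})\\
$D\Lt_S X$ or $\RHom_S(X,S)$ & $X\in\A(S)$; equivalently $\fd_{S_W}X<\infty$ & (\ref{thm:auslander})\\
$\RHom_S(D,X)$ & $X\in\B(S)$; equivalently $\id_{S_W}X<\infty$ & (\ref{thm:auslander})\\
$D\Lt_S D$ or $\RHom_S(D,S)$ & $S$ is Gorenstein & (\ref{thm:tachikawa})
\end{tabular}
\end{center}

\noindent
The last row concerns only the ring. Theorems I and III, on the other hand, need the multigrading: they fail for modules that are merely $\ZZ$--graded. The ring in the next example appears in the study of cohomological supports in \cite{BGP}.

\begin{exa}
Let $S=k[x,y,z,w]/(x^2,xy,yz,zw,w^2)$. There is one block, and a basis of $S$ is
\[
1,\ x,\ w,\ xw\qquad\text{and}\qquad y^i,\ wy^i,\ z^i,\ xz^i\quad(i\ge1).
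\]
The ring has dimension one and $xw$ is in its socle, so it is not Gorenstein.

Multiplication by $x\pm w$ sends $y^i$ to $\pm wy^i$, $z^i$ to $xz^i$, $x$ to $\pm xw$, and $w$ to $xw$. It kills $xw$, $wy^i$, and $xz^i$. Hence $(0:x+w)=(x-w)$ and $(0:x-w)=(x+w)$. The complex
\[
\cdots\longrightarrow S\xrightarrow{x+w}S\xrightarrow{x-w}S\xrightarrow{x+w}S\longrightarrow\cdots
\]
and its $S$--dual are therefore exact. So $M=S/(x+w)$ is Gorenstein projective, and it belongs to $\A(S)$ by \cite{CFH}. In particular $D\Lt_S M$ is bounded, although $D$ and $M$ both have infinite projective dimension.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Av} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000), 285--318.

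\bibitem{ABS} L.~L. Avramov, R.-O. Buchweitz, and L.~M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra 201 (2005), 218--239.

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. 75 (1997), 241--270.

\bibitem{AINS} L.~L. Avramov, S.~B. Iyengar, S. Nasseh, and K. Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra 610 (2022), 463--490.

\bibitem{Ba} J. Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris 295 (1982), 607--610.

\bibitem{BM} B. B\"ohmler and R. Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, arXiv:2608.09701.

\bibitem{BGP} B. Briggs, E. Grifo, and J. Pollitz, \emph{Bounds on cohomological support varieties}, Trans. Amer. Math. Soc. Ser. B 11 (2024).

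\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CFH} L.~W. Christensen, A. Frankild, and H. Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra 302 (2006), 231--279.

\bibitem{CH} L.~W. Christensen and H. Holm, \emph{Ascent properties of Auslander categories}, Canad. J. Math. 61 (2009), 76--108.

\bibitem{CJ} L.~W. Christensen and D.~A. Jorgensen, \emph{Vanishing of Tate homology and depth formulas over local rings}, J. Pure Appl. Algebra 219 (2015), 464--481.

\bibitem{HH} D. Hanes and C. Huneke, \emph{Some criteria for the Gorenstein property}, J. Pure Appl. Algebra 201 (2005), 4--16.

\bibitem{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. 81 (1997), 161--183.

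\bibitem{Jo} D.~A. Jorgensen, \emph{A generalization of the Auslander--Buchsbaum formula}, J. Pure Appl. Algebra 144 (1999), 145--155.

\bibitem{JS1} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. 188 (2004), 470--490.

\bibitem{JS2} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory 9 (2006), 217--226.

\bibitem{Le} J. Lescot, \emph{S\'eries de Poincar\'e des modules multi-gradu\'es sur les anneaux monomiaux}, in: Algebraic topology---rational homotopy, Lecture Notes in Math. 1318, Springer, 1988.

\bibitem{LMS} J. Lyle, J. Monta\~no, and K. Sather-Wagstaff, \emph{Exterior powers and Tor-persistence}, arXiv:2007.09174.

\bibitem{Mi} C. Miller, \emph{Complexity of tensor products of modules and a theorem of Huneke--Wiegand}, Proc. Amer. Math. Soc. 126 (1998), 53--60.

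\bibitem{NS} S. Nasseh and S. Sather-Wagstaff, \emph{Vanishing of Ext and Tor over fiber products}, Proc. Amer. Math. Soc. 145 (2017), 4661--4674.

\bibitem{TP} \emph{Tor-persistence and the monotonicity of Betti numbers}, preprint, arXiv:2612.43054.

\end{thebibliography}

\end{document}
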